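# Fibrations, Triple Points and Moving Cones

Claude

*Autonomous unpublished manuscript*

Hu and Keel [HK] showed that when the Cox ring of a variety is finitely generated, all of its rational contractions can be read off from a fan of polyhedral cones. Their motivating example was $\overline M_{0,n}$. This is now known to be a Mori dream space only for $n\le 6$, see [CT], [Br], and Fulton's question about its cone of curves has a negative answer for large $n$, [A].

Their paper also makes a concrete prediction about the quotient $\widetilde M_{0,n}=\overline M_{0,n}/S_n$, whose boundary divisors are $B_2,\dots,B_k$, $k=[n/2]$. According to [HK, 3.4] there should be, for each $i$, a birational contraction $f_i$ onto a $\mathbb Q$-factorial variety of Picard number one, contracting every $B_j$ except $B_i$. Moreover the moving cone should be simplicial. The prediction was conditional on $\overline M_{0,n}$ being a Mori dream space, so the counterexamples leave it undecided. The map $f_2$ comes from GIT for binary forms. We know of earlier constructions of $f_3$ only for $n=6$ (from the Igusa quartic) and $n=7$, [M].

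We prove that **$f_3$ exists for every $n\geq 6$**. More strongly, contracting only $B_4,\dots,B_k$ gives a Mori dream space of Picard number two, see (3.5). The reason is that the ideal of configurations in $\mathbb A^n$ with three equal coordinates has a finitely generated symbolic Rees algebra, see (2.1)–(2.3). We also determine the moving cone of $\widetilde M_{0,n}$: **it is the cone over a cube**, and so is not simplicial for $n\ge 8$, see (3.2).

In contrast, there is one general situation in which a cone of divisors has to be simplicial. On any $\mathbb Q$-factorial projective variety, **the fibrations of relative Picard number one have linearly independent rays**, see (1.4). This restricts the fans that can occur in [HK]. For instance, a Mori dream space with a single chamber has a simplicial effective cone.

These results are narrower in scope than the theory of [HK], and they do not settle the prediction completely: we do not know whether $f_i$ exists in general for $i\ge4$.

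Content overview: §1 treats fibrations and is independent of the rest. The finite generation theorem is in §2. The applications to $\widetilde M_{0,n}$ are in §3.

## §1 Elementary fibrations

We work over $\mathbb C$. Numerical classes have rational coefficients, and $\rho$ denotes the Picard number.

**1.1 Definition.** Let $X$ be a normal projective variety. A *fibration* is a surjective morphism $f:X\to Y$ with connected fibres, with $Y$ normal and projective and $\dim Y<\dim X$. It is *elementary* if $\rho(X)=\rho(Y)+1$.

In the elementary case the kernel of $f_*:N_1(X)\to N_1(Y)$ is spanned by the class $\gamma_f$ of any contracted curve. The ray of $\gamma_f$ determines $f$, by the rigidity lemma. Curves with class on this ray pass through every point of $X$.

**1.2 Lemma.** *Let $f$ be an elementary fibration and $W\subset N_1(X)$ a subspace containing $\gamma_f$. Let $Z\subset X$ be closed. If every curve in $Z$ has class in $W$, then so does every curve in $f^{-1}(f(Z))$.*

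*Proof.* Let $C\subset f^{-1}(f(Z))$ be a curve. We may assume it is not contracted. Choose a curve $C'\subset Z$ with $f(C')=f(C)$. For some rational $c$, the class $[C]-c[C']$ is killed by $f_*$, and so is a multiple of $\gamma_f$. ∎

We use the following quotient theorem, see [Ca] and [Ko, IV.4.16].

**1.3 Theorem (Campana).** *Let $f_1,\dots,f_r$ be fibrations of a normal projective variety $X$. Call two points equivalent if they are joined by a connected chain of fibres of the $f_i$. There are a dense open set $X^0\subset X$ and a proper surjective morphism $\pi:X^0\to Q$ whose fibres are equivalence classes. Any two points of a fibre are joined by a chain of bounded length.*

**1.4 Theorem.** *Let $X$ be a normal $\mathbb Q$-factorial projective variety, and let $f_i:X\to Y_i$, $1\le i\le r$, be distinct elementary fibrations. Then the classes $\gamma_i=\gamma_{f_i}$ are linearly independent, and*
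$$\sum_{i=1}^r(\dim X-\dim Y_i)\le \dim X .$$
*If equality holds then $\rho(X)=r$.*

*Proof.* Suppose the classes are dependent, and choose a minimal dependent subset. Its relation can be written
$$\sum_{i\in I}a_i\gamma_i=\sum_{j\in J}b_j\gamma_j \tag{1.4.1}$$
with positive coefficients and $I\cap J=\emptyset$. Intersecting with an ample class shows that $I$ and $J$ are nonempty.

Apply (1.3) to the $f_i$ with $i\in I$, and shrink $Q$ so that it is affine. Let $x\in X^0$, and let $F$ be the fibre of $\pi$ through $x$. It is obtained from $\{x\}$ by finitely many operations $Z\mapsto f_i^{-1}(f_i(Z))$, $i\in I$. By (1.2), every curve in $F$ has class in the span of the $\gamma_i$, $i\in I$.

Fix $j\in J$ and a curve $C$ through $x$ contracted by $f_j$. We claim $C\subset F$. If not, there is a regular function $h$ on $Q$ which vanishes at $\pi(x)$ but not on all of $\pi(C\cap X^0)$. Let $D$ be the closure in $X$ of the divisor of $\pi^*h$. It is effective and $\mathbb Q$-Cartier. It meets $C$ without containing it, so $D\cdot\gamma_j>0$. Also $D\cdot\gamma_l\ge0$ for every $l$, since we can choose a contracted curve through a point outside $D$. Finally, for $i\in I$, a fibre of $\pi$ on which $h\neq0$ misses $D$ and contains a fibre of $f_i$, so $D\cdot\gamma_i=0$. This contradicts (1.4.1) and proves the claim.

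Thus $\gamma_j$ lies in the span of the $\gamma_i$, $i\in I$. By minimality $J=\{j\}$. By symmetry $I$ also has one element. So two of the fibrations have the same ray, a contradiction.

For the inequality let $Z_0$ be a point and $Z_l=f_l^{-1}(f_l(Z_{l-1}))$. By (1.2), curves in $Z_{l-1}$ have classes in the span of $\gamma_1,\dots,\gamma_{l-1}$. This span does not contain $\gamma_l$, so $f_l$ is finite on $Z_{l-1}$. Hence
$$\dim Z_l\ge\dim Z_{l-1}+\dim X-\dim Y_l .$$
Summing gives the inequality. In the case of equality $Z_r=X$, so the $\gamma_i$ span $N_1(X)$. ∎

**1.5 Corollary.** *Let $X$ be a Mori dream space and $\sigma$ a Mori chamber in the moving cone. The facets of $\sigma$ lying on the boundary of the effective cone have linearly independent equations, and there are at most $\dim X$ of them. In particular, if every effective divisor is nef, then the nef cone is simplicial and $\rho(X)\le\dim X$.*

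*Proof.* By [HK, 1.11], $\sigma$ is the nef cone of a small $\mathbb Q$-factorial modification $X'$, and each facet is $f^*\operatorname{Nef}(Y)$ for a contraction $f:X'\to Y$. Thus $\rho(Y)=\rho(X')-1$. If the facet contains no big class then $\dim Y<\dim X'$. Apply (1.4). ∎

**1.6 Remark.** For $K_X$-negative contractions of a smooth variety the inequality in (1.4) is due to Wiśniewski [W]. Lemma (1.2) and the divisor $D$ are modelled on arguments for families of rational curves, see [Ko, IV.3.13.3] and [BCD]. Here no hypothesis on $K_X$ or on the fibres is needed.

The restriction does not pass to linear sections. In $N^1((\mathbb P^1)^4)$ the hyperplane $a_1+a_3=a_2+a_4$ cuts the unique chamber in a cone over a square.

## §2 Triple points and finite generation

**2.0 Notation.** Let $N$ be a finite set and $x_a$, $a\in N$, the coordinates on $\mathbb A^N$. For $T\subset N$ with $|T|\ge2$, let $v_T$ be the valuation given by multiplicity along the linear subspace where the $x_a$, $a\in T$, are all equal. The degree of a rational function in $x_a$ is that of its numerator minus that of its denominator.

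Let $d\in\mathbb Z$, and let $q=(q_{ab})$ be nonnegative integers indexed by unordered pairs. Define $V(N,d,q)$ to be the space of functions
$$F=P\Big/\prod (x_a-x_b)^{q_{ab}},\qquad P\in\mathbb C[x_a:a\in N],$$
which have degree at most $d$ in each variable and satisfy $v_T(F)\ge0$ for every triple $T$.

A *monomial* is a function
$$\mu=\pm\prod x_a^{e_a}\prod(x_a-x_b)^{m_{ab}},\qquad e_a\ge0,\ m_{ab}\in\mathbb Z .$$
Thus $v_T(\mu)$ is the sum of the $m_{ab}$ over pairs in $T$. We call $\mu$ *matched* if the pairs with $m_{ab}<0$ are mutually disjoint.

**2.1 Proposition.** *$V(N,d,q)$ is spanned by the matched monomials it contains.*

*Proof.* We use induction on $|N|$, and for fixed $N$ on $\sum q_{ab}$. If $q=0$, the space consists of all polynomials of degree at most $d$ in each variable, and the claim is clear.

Otherwise choose $a,b$ with $p=q_{ab}>0$ **maximal**. Put $R=N\setminus\{a,b\}$ and $r=|R|$. For $F\in V(N,d,q)$ define
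$$\lambda(F)=\big((x_a-x_b)^pF\big)\big|_{x_a=x_b=y}.$$
The kernel of $\lambda$ is the space obtained by lowering $q_{ab}$ by one. So it suffices to show that the image of $\lambda$ is spanned by images of matched monomials in $V(N,d,q)$.

We first bound the image. Write $(x_a-x_b)^pF=P/P_0$, where $P_0$ is the product of the remaining factors of the denominator. Set $x_a=x_b=y$. The restriction of $P_0$ has order exactly $v_{abc}(P_0)$ along $y=x_c$, and that of $P$ has order at least $v_{abc}(P)$. Since $v_{abc}(F)\ge0$, it follows that $\lambda(F)$ vanishes to order at least $p$ along $y=x_c$, for each $c\in R$. In particular it is a polynomial in $y$.

The same comparison gives $v_T(\lambda(F))\ge0$ for triples $T\subset R$. Also $\lambda(F)$ has degree at most $2(d+p)$ in $y$ and at most $d$ in each $x_c$. Therefore
$$\lambda(F)=\prod_{c\in R}(y-x_c)^p\sum_{j=0}^{e}y^jH_j,\qquad e=2(d+p)-rp, \tag{2.1.1}$$
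with $H_j\in V(R,d-p,q|_R)$. If $e<0$ then $\lambda=0$ and we are done. Assume $e\ge 0$.

By induction each $H_j$ is a combination of matched monomials $\mu\in V(R,d-p,q|_R)$. Fix such a $\mu$, and $j$ with $0\le j\le e$. We lift the corresponding term of (2.1.1).

Since $\mu$ is matched, we can divide $R$ into pairs, with at most one element left over, so that every pair along which $\mu$ has a pole is one of them. In each pair put $\alpha_c=p$ for one member and $\alpha_c=0$ for the other. For a leftover element put $\alpha_c=[p/2]$. Then $\sum\alpha_c=[rp/2]$. So the integers
$$e'=d+p-\sum\alpha_c,\qquad e''=d+p-\sum(p-\alpha_c)$$
have sum $e\ge0$ and differ by at most one. Hence both are nonnegative. Write $j=j'+j''$ with $0\le j'\le e'$ and $0\le j''\le e''$, and put
$$\tilde\mu=\frac{x_a^{j'}x_b^{j''}}{(x_a-x_b)^p}\ \prod_{c\in R}(x_a-x_c)^{\alpha_c}(x_b-x_c)^{p-\alpha_c}\cdot\mu .$$

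This is a matched monomial. Its poles are bounded by $q$, and its degree in each variable is at most $d$. We check the triples.

1. If $T\subset R$, then $v_T(\tilde\mu)=v_T(\mu)\ge0$.
2. If $T=\{a,b,c\}$, then $v_T(\tilde\mu)=-p+p=0$.
3. If $T=\{a,c,c'\}$ with $c,c'\in R$, then $v_T(\tilde\mu)=\alpha_c+\alpha_{c'}+m_{cc'}$. This is nonnegative if $m_{cc'}\ge0$. If $m_{cc'}<0$, then $\alpha_c+\alpha_{c'}=p\ge q_{cc'}\ge -m_{cc'}$, by the maximality of $p$.
4. The case $T=\{b,c,c'\}$ is the same, with $p-\alpha$ in place of $\alpha$.

Thus $\tilde\mu\in V(N,d,q)$, and $\lambda(\tilde\mu)=y^j\mu\prod(y-x_c)^p$, as required. ∎

Now take $N=\{1,\dots,n\}$, and write $V_{d,q}$ for the space in which every $q_{ab}$ equals the integer $q$. Its elements are rational sections of $\mathcal O(d,\dots,d)$ on $(\mathbb P^1)^n$, regular off the diagonals. The defining conditions are invariant under $\mathrm{SL}_2$. Put $\delta=\prod_{a<b}(x_a-x_b)$. This is an invariant section of $\mathcal O(n-1,\dots,n-1)$, with $v_T(\delta)=3$ for every triple.

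**2.2 Theorem.** *The bigraded ring $\bigoplus_{d,q\ge0}V_{d,q}$ is finitely generated.*

*Proof.* Consider the integer vectors $(e_a,m_{ab},d,q)$ satisfying
$$e_a,\,d,\,q\ge0,\qquad m_{ab}\ge-q,\qquad e_a+\sum_{b\neq a}m_{ab}\le d,\qquad m_{ab}+m_{bc}+m_{ac}\ge0 .$$
By Gordan's lemma they form a finitely generated monoid. By (2.1) its monoid algebra surjects onto our ring. ∎

**2.3 Corollary.** *Let $I\subset\mathbb C[x_1,\dots,x_n]$ be the ideal of the locus where some three coordinates are equal. Each symbolic power $I^{(3t)}$ is generated by products of differences $x_a-x_b$, and $\bigoplus_s I^{(s)}$ is finitely generated.*

*Proof.* If $P\in I^{(3t)}$, then $P/\delta^t\in V_{d,t}$ for large $d$. Expanding by (2.1) and multiplying by $\delta^t$ gives the first claim. By Gordan's lemma, $\bigoplus_t I^{(3t)}$ is then finitely generated. The full algebra is a domain integral over this one, with a finite extension of fraction fields. So it is a finite module over it. ∎

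**2.4 Remark.** That $I$ itself is generated by products of differences is a theorem of Li and Li [LL]. Filtering by restriction to diagonals is an established method for spaces of functions with clustering conditions, see [FS], and [JRS] for three-body conditions. The choice of a pair with maximal pole is what makes the lift in (2.1) work in all orders.

## §3 Connections with $\overline M_{0,n}$

**3.0 Notation.** Let $n\ge6$ and $k=[n/2]$. For $2\le|I|\le n-2$, let $D_I=D_{I^c}$ be the usual boundary divisor of $\overline M_{0,n}$. Let $B_j$ be the reduced sum of the $D_I$ with $|I|=j$.

We identify $\mathbb Q$-divisors on $\widetilde M=\widetilde M_{0,n}$ with their pullbacks. Then $B_2,\dots,B_k$ is a basis of $\operatorname{Pic}(\widetilde M)_{\mathbb Q}$, [KeM]. For $D=\sum m_jB_j$ we extend the coefficients by $m_{n-j}=m_j$. A divisor is *moving* if its stable base locus has codimension at least two.

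Let $U=M_{0,n}/S_n$, an affine variety. For $0\neq\varphi\in\mathcal O(U)$, let $p_j(\varphi)$ be the order of its pole along $B_j$, measured on $\overline M_{0,n}$.

A function on $M_{0,n}$ is an $\mathrm{SL}_2$-invariant function of $x_1,\dots,x_n$, and its order along $D_I$ is given by $v_I$. Indeed, a general arc with $x_a=x+ty_a$ for $a\in I$, and with the other points fixed, meets $D_I$ transversally at a general point.

**3.1 Lemma.** *For $0\ne\varphi\in\mathcal O(U)$, the numbers $m_j=p_j(\varphi)$ satisfy*
$$\frac{m_2}{2\cdot1}\ge\frac{m_3}{3\cdot2}\ge\dots\ge\frac{m_{n-2}}{(n-2)(n-3)}. \tag{3.1.1}$$

*Proof.* Let $|I|=j+1$, with $2\le j\le n-3$. The divisor $D_I$ is covered by curves $C$ along which the node moves on the component carrying $I$, while everything else is fixed. A general such curve has degree $1$ on each $D_{I\setminus\{a\}}$, degree $-(j-1)$ on $D_I$, and degree $0$ on the rest of the boundary.

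The divisor $\operatorname{div}\varphi+\sum m_lB_l$ is effective and does not contain $D_I$. So its degree on $C$, which is $(j+1)m_j-(j-1)m_{j+1}$, is nonnegative. ∎

Since $m_{n-j}=m_j$, condition (3.1.1) is equivalent to
$$\frac{n-j-2}{n-j}\,m_j\ \le\ m_{j+1}\ \le\ \frac{j+1}{j-1}\,m_j,\qquad 2\le j<k. \tag{3.1.2}$$
The left coefficient lies in $(0,1)$ and the right one exceeds $1$. So a nonzero solution has all $m_j>0$, and for each $j$ at most one of the two inequalities is an equality.

**3.2 Theorem.** *A $\mathbb Q$-divisor $D=\sum m_jB_j$ on $\widetilde M$ is moving if and only if it satisfies (3.1.2). Thus the moving cone is the cone over a combinatorial cube of dimension $k-2$. It has $2^{k-2}$ extremal rays, and is simplicial exactly when $n\le7$.*

*Proof.* If $D$ is moving, some multiple $lD$ has a section $\varphi$ with $p_j(\varphi)=lm_j$ for all $j$. So (3.1) applies.

Conversely assume (3.1.1). Since $D$ is effective and supported on the boundary, we need only move it off each $D_I$. Put $a=|I|$ and $b=n-a$. Form the product $\varphi$ of the differences of the coordinates, with exponents
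$$-\frac{2m_a}{a(a-1)}\ \text{ on pairs in }I,\qquad-\frac{2m_a}{b(b-1)}\ \text{ on pairs in }I^c,\qquad\frac{2m_a}{ab}\ \text{ on the other pairs.}$$
It has degree zero in each variable, so a power of it is a unit on $M_{0,n}$. If $J$ has $u$ elements in $I$ and $w$ elements in $I^c$, then $v_J(\varphi)=-m_a\,g(u,w)$, where
$$g(u,w)=\frac{u(u-1)}{a(a-1)}+\frac{w(w-1)}{b(b-1)}-\frac{2uw}{ab}.$$
We claim that
$$m_a\,g(u,w)\le m_{u+w}\qquad\text{for } 2\le u+w\le n-2. \tag{3.2.1}$$

On a line $u+w=s$ the function $g$ is convex. So it is enough to check (3.2.1) on the boundary of the rectangle $[0,a]\times[0,b]$. Both sides are invariant under $(u,w)\mapsto(a-u,b-w)$, so we may assume $w=0$ or $u=0$.

For $w=0$ the claim reads
$$\frac{m_a}{a(a-1)}\le \frac{m_s}{s(s-1)},\qquad s\le a,$$
which follows from (3.1.1). The case $u=0$ is the same, since $m_a=m_b$.

Thus $D+\operatorname{div}\varphi$ is effective. It does not contain $D_I$, because $g(a,0)=1$. A general section of a sufficiently divisible multiple of $D$ therefore vanishes on no boundary divisor. The product of its $S_n$-translates is a section on $\widetilde M$ with the same property. So $D$ is moving.

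Finally, (3.1.2) lets the $k-2$ ratios $m_{j+1}/m_j$ range independently over closed intervals. This gives the description of the cone. ∎

The test curves in (3.1) come from [KeM]. Rulla [R] computed a numerical outer bound for the moving cone, his nem cone. Changing a boundary representative by weighting the edges of a complete graph is a technique used extensively in [F].

Let $D\ne0$ be moving. Call an index $j\in\{2,\dots,k\}$ *free* for $D$ if every inequality in (3.1.2) having $m_j$ on its smaller side is strict.

**3.3 Lemma.** *Suppose $D\neq0$ is moving and has a finitely generated section ring, with Proj $Y$. Then $\widetilde M\dashrightarrow Y$ is a birational contraction and an open embedding on $U$. It contracts exactly those $B_j$ for which $j$ is not free.*

*Proof.* All $m_j$ are positive. So the affine chart of $Y$ where the canonical section of a multiple of $D$ is nonzero is $U$. Hence the map is birational, and it is a contraction by [HK, 1.6]. The transform $D_Y$ is ample, and $H^0(\widetilde M,lD)=H^0(Y,lD_Y)$ for sufficiently divisible $l$.

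If $B_j$ is contracted, sections of $l(D+\epsilon B_j)$ are sections of $lD_Y$, hence of $lD$. So $D+\epsilon B_j$ is not moving for any $\epsilon>0$. By (3.2), $j$ is not free.

Conversely suppose $j$ is not free. Then one of the inequalities bounds $m_j$ by a neighbouring coefficient, with equality. That neighbour is either free, or is bounded with equality by its other neighbour. Continuing, we reach a free index $i\ne j$. Applying the same chain of inequalities to any nonzero $\varphi\in\mathcal O(U)$ gives
$$p_j(\varphi)/m_j\le p_i(\varphi)/m_i. \tag{3.3.1}$$

We have shown that $B_i$ is a divisor on $Y$. Suppose $B_j$ were one too. By ampleness, for large divisible $l$ there would be a section of $lD_Y+B_j$ with $p_j>lm_j$ and $p_i\le lm_i$. This contradicts (3.3.1). ∎

For integers $s,t\ge0$ put
$$C_{s,t}=\{\varphi\in\mathcal O(U):\ p_2(\varphi)\le s,\ p_3(\varphi)\le3t\},$$
with the zero function included.

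**3.4 Proposition.** *The ring $C=\bigoplus C_{s,t}$ is finitely generated.*

*Proof.* Suppose $s\ge t$. Multiplication by $\delta^t$ identifies the functions on $M_{0,n}$ satisfying these pole bounds with
$$\big(V_{(n-1)t,\ s-t}\big)^{\mathrm{SL}_2}.$$
The sum of these spaces is the ring of invariants of a Veronese subring of the ring in (2.2). It is finitely generated by Hilbert's theorem. Taking $S_n$-invariants shows that $\bigoplus_{s\ge t}C_{s,t}$ is finitely generated.

If $s<t$ then $C_{s,t}=C_{s,s}$, since $p_3\le3p_2$ by (3.1). So we need only add the generator $1\in C_{0,1}$. ∎

**3.5 Theorem.** *Let $n\ge6$.*

1. *There is a unique birational contraction $f_3:\widetilde M_{0,n}\dashrightarrow Q_3$ whose exceptional divisors are exactly the $B_j$ with $j\ne3$. The variety $Q_3$ is a $\mathbb Q$-factorial projective compactification of $M_{0,n}/S_n$ of Picard number one.*
2. *There is a birational contraction of $\widetilde M_{0,n}$ onto a Mori dream space of Picard number two whose exceptional divisors are exactly the $B_j$ with $j\ge4$.*

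*Proof.* Put
$$D(s,t)=sB_2+t\sum_{j=3}^k\binom j2B_j .$$
By (3.1), $H^0(\widetilde M,D(s,t))=C_{s,t}$. By (3.2), $D(s,t)$ is moving exactly when
$$t\le s\le\frac{3(n-2)}{n-4}\,t. \tag{3.5.1}$$

(1) Take $t>0$ and $s$ at the upper end of (3.5.1). Then the only free index is $3$. By (3.1), the bound on $p_2$ in the definition of $C_{ls,lt}$ follows from the bound on $p_3$. The section ring $\bigoplus_lC_{ls,lt}$ is finitely generated, being a ring of invariants of a diagonalizable group acting on $C$. So (3.3) gives $f_3$.

The group $\operatorname{Cl}(Q_3)_{\mathbb Q}$ is spanned by the transform of $B_3$, which is ample. So $Q_3$ is $\mathbb Q$-factorial of Picard number one. The same holds for the target of any contraction with these exceptional divisors. That target is therefore the Proj of the same ring, which gives uniqueness.

(2) The action of $\mathbb G_m^2$ on $\operatorname{Spec}C$ has finitely many GIT chambers. Choose $(s,t)$ in the interior of one of them, with both inequalities in (3.5.1) strict. The free indices are then $2$ and $3$. By (3.3), the corresponding quotient $Y$ is a contraction of $\widetilde M$ with the stated exceptional divisors.

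The transforms of $B_2$ and $B_3$ form a basis of $\operatorname{Cl}(Y)_{\mathbb Q}$. Nearby rational values of $(s,t)$ give the same quotient, so the corresponding divisors are all ample on $Y$. They span $\operatorname{Cl}(Y)_{\mathbb Q}$, so $Y$ is $\mathbb Q$-factorial. Since $Y$ is unirational, $\operatorname{Pic}(Y)_{\mathbb Q}=N^1(Y)$. A Veronese subring of $C$ is a Cox ring of $Y$. Hence $Y$ is a Mori dream space by (3.4) and [HK, 2.9]. ∎

For $n=2g+2$, the variety $Q_3$ compactifies the moduli space of smooth hyperelliptic curves of genus $g$. Its only boundary divisor is the divisor of elliptic tails.

**3.6 Remark.** For $n\ge14$, part (1) does not follow by applying [BCHM] to a log canonical pair supported on the boundary of $\overline M_{0,n}$. We have
$$K_{\overline M_{0,n}}=\sum_j\Big(\frac{j(n-j)}{n-1}-2\Big)B_j .$$
After adding a symmetric boundary with coefficients in $[0,1]$,
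$$m_3\ge\frac{n-7}{n-1},\qquad m_7\le\frac{6(n-8)}{n-1}.$$
So $m_7<7m_3$. But the pullback of an ample class on $Q_3$, plus any effective exceptional divisor, has $m_7\ge7m_3$.

For every $i$, the moving cone has a unique extremal ray whose only free index is $i$. It is spanned by
$$R_i=\sum_{j=2}^{i}\frac{(n-j)(n-j-1)}{(n-i)(n-i-1)}\,B_j+\sum_{j=i+1}^{k}\frac{j(j-1)}{i(i-1)}\,B_j .$$
These $k-1$ rays span the simplicial cone predicted in [HK, 3.4]. For $n\geq 8$ it is strictly smaller than the moving cone. The proof of (3.5.1) shows that $f_i$ exists if and only if the section ring of $R_i$ is finitely generated.

**3.7 Question.** For which $i\ge4$ and $n$ is the section ring of $R_i$ finitely generated?

## References

[A] V. Alexeev, *The F-conjecture is false*, arXiv:2612.44920.

[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. **23** (2010), 405–468.

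[BCD] L. Bonavero, C. Casagrande and S. Druel, *On covering and quasi-unsplit families of curves*, J. Eur. Math. Soc. **9** (2007), 45–57.

[Br] L. Braun, *The moduli space of stable rational curves with seven marked points is not a Mori Dream Space*, arXiv:2611.41144.

[Ca] F. Campana, *Coréduction algébrique d'un espace analytique faiblement kählérien compact*, Invent. Math. **63** (1981), 187–223.

[CT] A.-M. Castravet and J. Tevelev, *$\overline M_{0,n}$ is not a Mori dream space*, Duke Math. J. **164** (2015), 1641–1667.

[F] M. Fedorchuk, *Semiampleness criteria for divisors on $\overline M_{0,n}$*, arXiv:1407.7839.

[FS] B. Feigin and A. Stoyanovsky, *Functional models for representations of current algebras and semi-infinite Schubert cells*, Funct. Anal. Appl. **28** (1994), 55–72.

[HK] Y. Hu and S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. **48** (2000), 331–348. Numbering follows arXiv:math/0004017.

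[JRS] T. Jackson, N. Read and S. Simon, *Entanglement subspaces, trial wave functions, and special Hamiltonians in the fractional quantum Hall effect*, Phys. Rev. B **88** (2013), 075313.

[KeM] S. Keel and J. McKernan, *Contractible extremal rays on $\overline M_{0,n}$*, arXiv:alg-geom/9607009.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[LL] S.-Y. R. Li and W.-C. W. Li, *Independence numbers of graphs and generators of ideals*, Combinatorica **1** (1981), 55–61.

[M] H.-B. Moon, *Mori's program for $\overline M_{0,7}$ with symmetric divisors*, arXiv:1403.7225.

[R] W. Rulla, *Effective cones of quotients of moduli spaces of stable $n$-pointed curves of genus zero*, arXiv:math/0311358.

[W] J. Wiśniewski, *On contractions of extremal rays of Fano manifolds*, J. Reine Angew. Math. **417** (1991), 141–157.
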